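\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}

\title{Metrics with prescribed $Q$-curvature and prescribed blow-up measure in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct sequences of solutions with bounded volume to
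$$(-\D)^nu_k=V_ke^{2nu_k}\quad\text{in }\Omega\subset\R^{2n}$$
which blow up both on the zero set of a given non-positive polyharmonic function $\vp$ and at given critical points of $\vp$. No symmetry is required, and the limit of the curvature measures can be prescribed. We deduce that the necessary conditions on this limit found by Hyder are also sufficient: on every relatively compact subdomain in dimension $4$, and locally in all higher even dimensions. This extends the radial gluing theorem of Hyder and Martinazzi and answers questions raised in their paper.
\end{abstract}

\section{Introduction to the problem}

Let $n\ge2$ and let $\Omega\subset\R^{2n}$ be a domain. We study how a sequence of solutions to
\begin{equation}\label{eq}
(-\D)^nu_k=V_ke^{2nu_k}\quad\text{in }\Omega,\qquad \int_\Omega e^{2nu_k}dx\le C,
\end{equation}
can lose compactness. Here $V_k$ is the $Q$-curvature of the metric $e^{2u_k}|dx|^2$, and solutions belong to $W^{2n,q}_{\loc}(\Omega)$ for every $q<\infty$. Throughout the paper the functions $V_k\in C^0(\Omega)$ are given and satisfy
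\begin{equation}\label{V}
V_k\to V_0>0\ \text{ locally uniformly},\qquad 0<V_k(x)\le C_ke^{C_k|x|^{2n-2}}
\end{equation}
for some constants $C_k$. We write $\Lambda_1:=(2n-1)!|S^{2n}|$ for the total $Q$-curvature of the round sphere. If $S\subset\Omega$ is finite, we let
$$\K(\Omega,S):=\{\vp\in C^\infty(\Omega\setminus S):\ \D^n\vp=0,\ \vp\le0,\ \vp\not\equiv0\},\qquad \K(\Omega):=\K(\Omega,\emptyset).$$
The starting point is the following alternative.

\begin{thmx}[Adimurthi-Robert-Struwe \cite{ARS}, Martinazzi \cite{Mar}]\label{thmA}
Let $(u_k)$ solve \eqref{eq}. Along a subsequence, the set
$$S_1:=\Big\{x\in\Omega:\lim_{r\to0}\liminf_{k\to\infty}\int_{B_r(x)}V_ke^{2nu_k}dy\ge\frac{\Lambda_1}2\Big\}$$
is finite, and either $(u_k)$ is bounded in $C^{2n-1,\alpha}_{\loc}(\Omega)$ for $0\le\alpha<1$, or there are $\vp\in\K(\Omega,S_1)$ and $\beta_k\to\infty$ such that, with $S_\vp:=\{x\in\Omega\setminus S_1:\vp(x)=0\}$,
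\begin{equation}\label{conv}
\frac{u_k}{\beta_k}\to\vp\quad\text{in }C^{2n-1,\alpha}_{\loc}(\Omega\setminus(S_1\cup S_\vp)),\quad0\le\alpha<1.
\end{equation}
\end{thmx}

For $S_1=\emptyset$ and bounded $V_k$, Hyder, Iula and Martinazzi \cite{HIM} proved that every $\vp\in\K(\Omega)$ occurs, with $u_k\to+\infty$ on $S_\vp$ and with any total curvature below $\Lambda_1/2$. It is harder to make $S_1$ and $S_\vp$ non-empty at the same time. For radial solutions on a ball of $\R^4$ this is impossible, by the work of Robert \cite{Rob}. In higher dimension one has the following gluing theorem.

\begin{thmx}[Hyder-Martinazzi \cite{HM}]\label{thmB}
Let $n\ge3$ and $\Omega=\R^{2n}$. Assume that the $V_k$ are radial and converge uniformly to $V_0\in C^1$, that $V_0(0)=(2n-1)!$, and that $V_0(r)e^{-ar^2-br^4}$ is non-increasing for some $a,b\ge0$. Then for each $\Lambda\ge\Lambda_1$ there are radial solutions to \eqref{eq} which tend to $+\infty$ at the origin and on the unit sphere. In the limit, the origin carries curvature $\Lambda_1$ and the sphere carries curvature $\Lambda-\Lambda_1$.
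\end{thmx}

The proof relies on radial monotonicity arguments and produces the profile $\vp=-(1-|x|^2)^2$. In \cite{HM} it is asked which pairs $(S_1,\vp)$ occur in general, whether the points of $S_1$ have to be balanced, and whether a specific configuration in dimension $4$ can be realized. We address these questions, together with the finer one of finding all the limits of the measures $V_ke^{2nu_k}dx$.

\subsection{The necessary conditions}

The closest later work that we know of is due to Hyder, who found several restrictions on such limits.

\begin{defn}
A finite measure $\mu\ge0$ on $\Omega$ is \emph{admissible} for $\vp\in\K(\Omega)$ if
\begin{itemize}
\item[a)] $\nabla\vp=0$ on $\supp\mu$;
\item[b)] on $\{\vp<0\}$, $\mu$ is a finite sum of Dirac masses with weights in $\Lambda_1\N$;
\item[c)] $\mu(\{p\})\le\Lambda_1$ whenever $\nabla^2\vp(p)$ is negative definite.
\end{itemize}
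\end{defn}

\begin{thmx}[Hyder {\cite[Theorems 1.1, 1.3, 1.4]{H}}]\label{thmC}
Let $(V_k)$ be bounded in $C^1_{\loc}(\Omega)$ and let $(u_k)$ satisfy \eqref{eq} and \eqref{conv}. Then $\vp$ extends to an element of $\K(\Omega)$, and every finite measure which is a weak limit of $V_ke^{2nu_k}dx$ is admissible for $\vp$.
\end{thmx}

In \cite{H} the domain is bounded, but the assertions are local. That paper also gives examples in which the bound in c) fails at a point where $\nabla^2\vp=0$.

\subsection{The existence part}

Our main result is a converse to Theorem \ref{thmC}. Its statement involves the zeros of $\vp$ that can be reached from outside $\Omega$.

\begin{defn}
Given $\vp\in\K(\Omega)$, consider the closed set
$$Z^*:=\Big\{x\in\overline\Omega:\limsup_{\Omega\ni y\to x}\vp(y)=0\Big\},$$
and let $O$ be the union of the components of $\R^{2n}\setminus Z^*$ which meet $\R^{2n}\setminus\overline\Omega$. A zero $z\in\Omega$ of $\vp$ is \emph{exposed} if $z\in\overline O$. We denote by $E_\vp$ the set of exposed zeros.
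\end{defn}

We call $x$ a \emph{blow-up point} if $u_k(x_k)\to\infty$ for some $x_k\to x$. Measures converge \emph{narrowly} if they converge against all bounded continuous functions on $\Omega$.

\begin{thm}\label{thm1}
Let $n\ge2$ and $\overline\Omega\ne\R^{2n}$. Assume that each $V_k$ is locally Lipschitz and that $V_k\ge a>0$. Let $\vp\in\K(\Omega)$, and let $\mu$ be an admissible measure whose restriction to $\{\vp=0\}\setminus E_\vp$ is a finite (possibly empty) sum of Dirac masses with weights in $\Lambda_1\N$. Then there are solutions $u_k$ to \eqref{eq} and $\beta_k\to\infty$ such that \eqref{conv} holds,
$$V_ke^{2nu_k}dx\to\mu\quad\text{narrowly},$$
and every point of $E_\vp\cup\supp\mu$ is a blow-up point.
\end{thm}

For these solutions $S_1=\{x:\mu(\{x\})\ge\Lambda_1/2\}$. Together with Theorem \ref{thmC} we get two characterizations.

\begin{cor}\label{cor}
Let $n\ge2$, $\overline\Omega\ne\R^{2n}$, $V_k\to V_0$ in $C^1_{\loc}(\Omega)$ and $0<a\le V_k\le b$.
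\begin{itemize}
\item[i)] Let $S\subset\Omega$ be finite and $\vp\in\K(\Omega,S)$. A sequence satisfying \eqref{eq} and \eqref{conv} with $S_1=S$ exists if and only if $\vp$ extends smoothly to $\Omega$ and $\nabla\vp=0$ on $S$.
\item[ii)] Assume that all the zeros of $\vp\in\K(\Omega)$ are exposed. Then the weak limits of $V_ke^{2nu_k}dx$ along sequences satisfying \eqref{eq} and \eqref{conv} are exactly the admissible measures. Each of them is attained by a sequence whose set of blow-up points is exactly $S_1\cup S_\vp$.
\item[iii)] Let $\vp\in\K(\Omega')$ for a domain $\Omega'$. If $n=2$, the assumption in ii) holds on every domain $\Omega\Subset\Omega'$. For any $n\ge2$ and $x_0\in\Omega'$, it holds on all sufficiently small balls centred at $x_0$.
\end{itemize}
\end{cor}

In particular the points of $S_1$ need no balancing beyond $\nabla\vp=0$. Moreover, any number of bubbles can collapse at any critical point of $\vp$ which is not a non-degenerate maximum.

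\subsection{Uniform blow-up on $S_\vp$ and entire solutions}

In \cite{HIM} and in Theorem \ref{thmB} the solutions diverge at each point of $S_\vp$, and $\Omega=\R^{2n}$ is allowed. The next two theorems have both features. Let $\eta(y):=\log\frac2{1+|y|^2}$. We say that $(u_k)$ has a \emph{spherical profile} at $p$ if, for some $r_k\to0$ and $c\in\R$,
$$u_k(p+r_ky)+\log r_k\to\eta(y)+c\quad\text{in }C^{2n-1}_{\loc}(\R^{2n}).$$

\begin{thm}\label{thm2}
Let $n\ge2$, $\vp\in\K(\Omega)$, and let $S\subset\{\vp<0\}$ be a finite set of critical points of $\vp$ near which each $V_k$ is Lipschitz. Assume that $\overline\Omega\ne\R^{2n}$ or that $\#S\le2n-3$. Then there are solutions to \eqref{eq} satisfying \eqref{conv} with $S_1=S$, with a spherical profile at each $p\in S$, and such that
$$V_ke^{2nu_k}dx\to\Lambda_1\sum_{p\in S}\delta_p\ \text{ narrowly},\qquad u_k\to+\infty\ \text{ locally uniformly on }S_\vp.$$
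\end{thm}

This settles Open question 3 of \cite{HM} in the affirmative, see Section \ref{examples}.

\begin{thm}\label{thm3}
Let $n\ge2$, $\Omega=\R^{2n}$, and let the $V_k$ be radial. Let $\vp\in\K(\R^{2n})$ be radial with $\vp(0)<0$, and let $\Gamma_1,\dots,\Gamma_M$ be the spheres on which it vanishes. Then for all $\kappa_1,\dots,\kappa_M\ge0$ there are radial solutions to \eqref{eq} which satisfy \eqref{conv}, have a spherical profile at $0$, tend to $+\infty$ on each $\Gamma_j$, and satisfy
$$V_ke^{2nu_k}dx\to\Lambda_1\delta_0+\sum_{j=1}^M\kappa_j\sigma_j\quad\text{narrowly},$$
where $\sigma_j$ is the uniform probability measure on $\Gamma_j$.
\end{thm}

For $\vp=-(1-|x|^2)^2$ this is Theorem \ref{thmB}, without the differentiability and the monotonicity assumptions on $V_0$.

All three theorems come from one gluing statement, Proposition \ref{glue}. As in \cite{WY,HIM}, we write the solution as a polyharmonic function plus a logarithmic potential and use a fixed-point argument. Near $S_1$ we linearize at $\eta$, as in the constructions for boundary value problems in \cite{BP,BDOP,CMM,Mor}. There the bubbles must sit at a critical point of a reduced energy. Here we have no boundary condition, and we treat the polyharmonic part as an unknown. Some of its parameters balance the bubbles, and the others fix the curvature in small cells placed along $\{\vp=0\}$. In these cells we use no ansatz: we truncate the nonlinearity, and then show by a Pohozaev identity that the truncation is inactive. In dimension $2$, collapsing bubbles in the absence of boundary conditions go back to X. Chen \cite{Chen}.

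\paragraph{Notation}
From now on $d:=2n\ge4$, $\gamma:=\Lambda_1/2$ and $\jp y:=(1+|y|^2)^{1/2}$. We set
$$U[f](x):=\int_{\R^d}\log\frac1{|x-y|}f(y)dy,\qquad g_0:=\frac{(d-1)!}{\gamma}e^{d\eta}=g_0(0)\jp y^{-2d}.$$
Then $(-\D)^nU[f]=\gamma f$, $\int g_0=2$ and $U[g_0]=-2\log\jp y$. Densities on $\Omega$ are extended by zero. A function $h$ is called polyharmonic if $\D^nh=0$; such functions are real analytic.

\section{Proof of Theorem \ref{thm1}}

\subsection{The gluing statement}

Given a symmetric $d\times d$ matrix $A$ and $m\ge1$, define on $m$-tuples of distinct points of $\R^d$ the map
$$\mathcal F_{A,m}(y)_i:=Ay_i-2\sum_{l\ne i}\frac{y_i-y_l}{|y_i-y_l|^2},\qquad i=1,\dots,m.$$
A zero of this map is \emph{non-degenerate} if the differential there is invertible.

We fix the following data:
\begin{itemize}
\item a function $W\in C^0(\Omega)$ with $0<W\le Ce^{C|x|^{d-2}}$;
\item a finite set $S\subset\Omega$ and integers $m_p\ge1$, $p\in S$;
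\item disjoint \emph{cells} $D_1,\dots,D_M\subset\Omega\setminus S$ ($M\ge0$), each a closed ball or a closed annulus, with union $D$, and numbers $\lambda_1,\dots,\lambda_M>0$;
\item polyharmonic functions $\Phi_t$ on $\Omega$, depending affinely on $t\in[0,1]^M$, with $\nabla\Phi_t=0$ on $S$.
\end{itemize}
We make two assumptions on $\Phi_t$.
\begin{itemize}
\item[(H1)] There is $\Phi_*\in C^0(\Omega)$, negative almost everywhere and at all points of $S\cup D$, such that $\Phi_t\le\Phi_*$ on $\Omega\setminus D$ for all $t$.
\item[(H2)] $\max_{D_j}\Phi_t<0$ if $t_j=0$, and $\max_{D_j}\Phi_t>0$ if $t_j=1$.
\end{itemize}
We also assume that we are in one of three cases (fixed centres, clusters, radial).
\begin{itemize}
\item[(F)] $W$ is Lipschitz near $S$, all $\lambda_j<2$ and all $m_p=1$. There are polyharmonic functions $\chi_\tau$ on $\Omega$, linear in $\tau\in(\R^d)^S$, with $\nabla\chi_\tau(p)=\tau_p$ for $p\in S$ and $|\chi_\tau|\le C|\tau|\jp x^{d-3}$.
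\item[(C)] $W$ is Lipschitz near $S$ and all $\lambda_j<2$. For $p\in S$ the matrix $A_p:=\nabla^2\Phi_t(p)$ does not depend on $t$, and $\mathcal F_{A_p,m_p}$ has a non-degenerate zero $y^p$.
\item[(R)] $\Omega=\R^d$, $S=\{0\}$, $m_0=1$, and $W$, $\Phi_t$, $D_j$ are radially symmetric.
\end{itemize}

\begin{prop}\label{glue}
For every large $\beta$ there are $t=t(\beta)\in[0,1]^M$, $c_\beta\in\R$ and a solution $u=u_\beta$ to $(-\D)^nu=\gamma We^{du}$ in $\Omega$, radial in case (R), such that the following hold as $\beta\to\infty$.
\begin{itemize}
\item[i)] $u/\beta-\Phi_t\to0$ in $C^{d-1,\alpha}_{\loc}(\Omega\setminus(S\cup D))$ for $0\le\alpha<1$. Moreover $c_\beta\to\infty$, and $u-\beta\Phi_t-c_\beta$ is locally uniformly bounded in $\Omega\setminus(S\cup D)$, and even in $\R^d\setminus\{0\}$ in case (R).
\item[ii)] $\int_{D_j}We^{du}dx=\lambda_j$ and $\max_{D_j}u\to\infty$ for every $j$.
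\item[iii)] For every small $\delta>0$ and $p\in S$ we have $\int_{B_\delta(p)}We^{du}dx\to2m_p$. The integral of $(1+W)e^{du}$ over $\Omega\setminus(D\cup\bigcup_{p\in S}B_\delta(p))$ tends to $0$.
\item[iv)] For every $p\in S$ there are $\xi\to p$ and $r\to0$ such that $r^d(We^{du})(\xi+r\,\cdot)\to g_0$ locally uniformly. In cases (F) and (R) one has $\xi=p$.
\end{itemize}
\end{prop}

The proof is postponed to Section \ref{proofglue}. We will apply the proposition separately for each $k$, with $W=V_k/\gamma$, and choose $\beta=\beta_k$ last. Hence no uniformity with respect to the data is needed.

\subsection{Clusters and harmonic perturbations}

The configuration in the next lemma is Stieltjes' equilibrium of charges on a line, given by rescaled zeros of Hermite polynomials.

\begin{lem}\label{cluster}
For each $m\ge2$ there is a finite set $\Sigma_m\subset[0,\infty)$ with the following property. If $A$ has eigenvalues $a_1,\dots,a_d$, with $a_1>0$ and $a_l/a_1\notin\Sigma_m$ for $l\ge2$, then $\mathcal F_{A,m}$ has a non-degenerate zero.
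\end{lem}

\begin{proof}
The function $\frac12\sum_i\theta_i^2-2\sum_{i<l}\log(\theta_l-\theta_i)$ attains its minimum on the set $\{\theta_1<\dots<\theta_m\}$. At a minimum point $\theta_i=2\sum_{l\ne i}(\theta_i-\theta_l)^{-1}$. Let $\Sigma_m$ be the spectrum of the positive semidefinite matrix
$$(P\zeta)_i:=2\sum_{l\ne i}\frac{\zeta_i-\zeta_l}{(\theta_i-\theta_l)^2},\qquad\zeta\in\R^m.$$
Let $e_1,\dots,e_d$ be orthonormal with $Ae_l=a_le_l$. Then $y_i:=a_1^{-1/2}\theta_ie_1$ is a zero of $\mathcal F_{A,m}$. The differential there is block diagonal. It acts as $a_1(I+P)$ on displacements parallel to $e_1$, and as $a_lI-a_1P$ on those parallel to $e_l$, $l\ge2$. All these blocks are invertible.
\end{proof}

In the rest of this section $\overline\Omega\ne\R^d$ and $\vp\in\K(\Omega)$. Let $\mathcal H$ be the linear span of the functions $G_y(x):=|x-y|^{2-d}$ with $y\notin\overline\Omega$. Its elements are harmonic near $\overline\Omega$, bounded on $\overline\Omega$, and tend to $0$ at infinity.

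Since $\partial O\subset Z^*$, we have $\partial O\cap\Omega=E_\vp$. If $z$ is an isolated point of $E_\vp$, a small punctured ball around $z$ is connected, meets $O$ and misses $\partial O$. It is therefore contained in $O$.

\begin{lem}\label{runge}
Let $S\subset\Omega$ be finite.
\begin{itemize}
\item[i)] There are functions in $\mathcal H$ with arbitrary values, gradients and trace-free Hessians at the points of $S$.
\item[ii)] Let $z\in E_\vp$, and assume that $z\notin S$ or that $z$ is isolated in $E_\vp$. For all $\delta,\ve>0$ there is $\psi\in\mathcal H$ such that $\psi(z)=1$, $\psi=0$ on $S\setminus\{z\}$, $\nabla\psi$ and $\nabla^2\psi$ vanish on $S$, and $|\psi|\le\ve$ on $Z^*\setminus B_\delta(z)$.
\end{itemize}
\end{lem}

\begin{proof}
We follow the duality proof of Runge's theorem. Let $J\psi:=(\psi,\nabla\psi,\nabla^2\psi)|_S$, and let $\mathcal J$ be the finite-dimensional space of all such data with symmetric trace-free Hessians.

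A linear functional on $\mathcal J$ is given by numbers $a_p$, vectors $b_p$ and symmetric trace-free matrices $B_p$. Its value on $JG_y$ is
$$\sum_{p\in S}\left(\frac{a_p}{|p-y|^{d-2}}-(d-2)\frac{b_p\cdot(p-y)}{|p-y|^d}+d(d-2)\frac{B_p(p-y)\cdot(p-y)}{|p-y|^{d+2}}\right).$$
If this vanishes for $y\notin\overline\Omega$, then by analyticity it vanishes on $\R^d\setminus S$. Letting $y\to p$ we find in turn $B_p=0$, $b_p=0$ and $a_p=0$. This proves i).

For ii), regard $\mathcal H$ as a subspace of $C_0(Z^*)\times\mathcal J$ through $\psi\mapsto(\psi|_{Z^*},J\psi)$. A continuous functional on this product, evaluated at $G_y$, is a harmonic function of $y\in\R^d\setminus(Z^*\cup S)$. If it vanishes for $y\notin\overline\Omega$, it vanishes on $O\setminus S$. By the Hahn-Banach theorem, the closure of $\mathcal H$ contains $G_y$ for all $y\in O\setminus S$, and also the averages of $G_y$ over spheres contained in $O\setminus S$.

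If $z\notin S$, take $\psi^0:=G_y/G_y(z)$ and let $y\to z$ within $O\setminus S$. If $z\in S$ is isolated in $E_\vp$, take $\psi^0:=\min\{1,(r/|x-z|)^{d-2}\}$, which is the average of $r^{d-2}G_y$ over $y\in\partial B_r(z)$, and let $r\to0$. In both cases $\psi^0(z)=1$, $\psi^0\to0$ uniformly on $Z^*\setminus B_\delta(z)$, and $J\psi^0$ tends to the required data. We approximate $\psi^0$ by an element of $\mathcal H$, remove the small error in $J$ with a fixed linear right inverse of $J$ given by i), and divide by the value at $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} (completed)}

\noindent\textbf{Step 1} We claim that $\mu$ is the narrow limit of measures
\begin{equation}\label{muk}
\mu_k=\Lambda_1\sum_{p\in S}m_p\delta_p+\gamma\sum_{j=1}^M\lambda_j\delta_{z_j},\qquad m_p\in\N,\quad0<\lambda_j<2,
\end{equation}
whose data depend on $k$ and have the following properties:
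\begin{itemize}
\item $\mu_k=\mu$ on $\Omega\setminus E_\vp$, and $S$ is a finite set of critical points of $\vp$;
\item the $z_j$ are distinct points of $E_\vp$, and if $E_\vp\neq\emptyset$ they include the first $k$ terms of a fixed dense sequence in $E_\vp$;
\item if $z_j\in S$, then $z_j$ is isolated in $E_\vp$;
\item if $p\in S$ and $\nabla^2\vp(p)$ is negative definite, then $m_p=1$ and $p\notin\{z_1,\dots,z_M\}$.
\end{itemize}
By assumption, outside $E_\vp$ the measure $\mu$ already has this form. Approximate $\mu|_{E_\vp}$ by finitely supported measures $\nu_k$ on $E_\vp$ with $\nu_k(\{z\})\le(1-\frac1k)\mu(\{z\})$ at each isolated point $z$ of $E_\vp$. This is done by treating separately the countable set of isolated points and its complement. After adding small masses, we may assume that $\supp\nu_k$ contains the required terms of the dense sequence and that no weight is a multiple of $\Lambda_1$. By c), we may also keep the weights below $\Lambda_1$ at the isolated points with negative definite Hessian. Next we split each atom at a non-isolated point into atoms of weight less than $\Lambda_1$, placed at that point and at new points of $E_\vp$ within distance $1/k$. Writing each weight as $m\Lambda_1+\gamma\lambda$ with $m\ge0$ an integer and $0<\lambda<2$, we obtain \eqref{muk}.

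\medskip
\noindent\textbf{Step 2} We fix $k$ and perturb $\vp$.

Choose $\delta\le1/k$ so that the balls $\overline B_\delta(z_j)$ are disjoint, lie in $\Omega$, and meet $S$ at most at their centres. Let $\psi_j$ be given by Lemma \ref{runge} ii) with $z=z_j$ and $\ve=1/(16M)$. At each $p\in S$ take an orthonormal basis of eigenvectors of $\nabla^2\vp(p)$, with eigenvalues $a_1\ge\dots\ge a_d$. By Lemma \ref{runge} i) there are $\chi\in\mathcal H$ and $\ve_0>0$ such that $|\chi|\le\frac18$ on $\overline\Omega$ and, in these bases,
$$\chi(p)=0,\quad\nabla\chi(p)=0,\quad\nabla^2\chi(p)=\ve_0\operatorname{diag}(d-1,-1,\dots,-1)\qquad\text{for }p\in S.$$
For $\ell\in[0,2]^M$ and $\sigma>0$ set
$$\Psi_\ell:=-1+\chi+\sum_{j=1}^M\ell_j\psi_j,\qquad\Theta_\ell:=\vp+\sigma\Psi_\ell.$$
At $p\in S$ we have $\nabla\Theta_\ell(p)=0$. The matrix $A_p:=\nabla^2\Theta_\ell(p)$ is independent of $\ell$, with eigenvalues $\tilde a_1=a_1+(d-1)\ve_0\sigma$ and $\tilde a_l=a_l-\ve_0\sigma$, $l\ge2$.

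For all small $\sigma>0$ the map $\mathcal F_{A_p,m_p}$ has a non-degenerate zero. If $m_p=1$, this only says that $A_p$ is invertible. If $m_p\ge2$, then $a_1\ge0$, so $\tilde a_1>0$. For small $\sigma$ each ratio $\tilde a_l/\tilde a_1$ is either negative or strictly decreasing in $\sigma$, and Lemma \ref{cluster} applies.

We also claim that, for small $\sigma$,
\begin{equation}\label{neg}
\Theta_\ell\le-\frac\sigma2\quad\text{on }\Omega\setminus\bigcup_{j:\,\ell_j>0}B_\delta(z_j),\qquad\text{for all }\ell\in[0,2]^M.
\end{equation}
Let $\mathcal A$ be the closed set of the pairs $(x,\ell)\in\overline\Omega\times[0,2]^M$ such that $\ell_j=0$ whenever $x\in B_\delta(z_j)$. If $(x,\ell)\in\mathcal A$ and $x\in Z^*$, then $\Psi_\ell(x)\le-\frac34$. Since $\Psi_\ell\to-1$ at infinity, the set $\{(x,\ell)\in\mathcal A:\Psi_\ell(x)\ge-\frac12\}$ projects onto a compact subset $K$ of $\overline\Omega\setminus Z^*$. By the definition of $Z^*$ we have $\vp\le-c<0$ on $K\cap\Omega$, and there $\Theta_\ell\le-c+C\sigma\le-\sigma/2$. Outside $K$, \eqref{neg} follows from $\vp\le0$.

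We fix $\sigma$ so small that all of the above holds and $\|\Theta_\ell-\vp\|_{C^d(\overline\Omega_k)}\le1/k$ for all $\ell$, where $\Omega_k\Subset\Omega$ is a fixed exhaustion.

\medskip
\noindent\textbf{Step 3} We define the cells.

If $z_j\notin S$, set $D_j:=\overline B_\delta(z_j)$ and $\bar\ell_j:=2$. Then $\Theta_\ell(z_j)\ge\frac34\sigma>0$ whenever $\ell_j=\bar\ell_j$.

If $z_j\in S$, then $\Theta_\ell(z_j)=\sigma(\ell_j-1)$ and $\nabla\Theta_\ell(z_j)=0$, and $A_{z_j}$ has a positive eigenvalue. By Taylor's formula there is $x_j\in B_\delta(z_j)\setminus\{z_j\}$ such that $\Theta_\ell(x_j)>0$ for all $\ell$ with $\ell_j=1$. By compactness, there is $\bar\ell_j\in(0,1)$ such that the same holds for all $\ell$ with $\ell_j=\bar\ell_j$. Choose $0<\delta_j<|x_j-z_j|$ such that $\Theta_\ell\le\frac\sigma2(\bar\ell_j-1)$ on $B_{\delta_j}(z_j)$ whenever $\ell_j\le\bar\ell_j$. Set $D_j:=\overline B_\delta(z_j)\setminus B_{\delta_j}(z_j)$.

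By these choices and \eqref{neg}, the family $\Phi_t:=\Theta_{(\bar\ell_1t_1,\dots,\bar\ell_Mt_M)}$ satisfies (H2), and (H1) with $\Phi_*$ a negative constant. By Step 2 we are in case (C), with $W=V_k/\gamma$.

\medskip
\noindent\textbf{Step 4} Let $u_k$ be the solution given by Proposition \ref{glue} for some $\beta=\beta_k\ge k$. If $\beta_k$ is large enough, the following hold.
\begin{itemize}
\item The bounded Lipschitz distance between $V_ke^{du_k}dx$ and $\mu_k$ is at most $C/k$, with $C$ independent of $k$.
\item The supremum of $u_k$ within distance $1/k$ of each point of $\supp\mu_k$ is at least $k$.
\item The $C^{d-1,1-1/k}$ norm of $u_k/\beta_k-\Phi_t$ is at most $1/k$ on the set of points of $\Omega_k$ at distance at least $2/k$ from $\{\vp=0\}\cup\supp\mu$.
\end{itemize}
These give the narrow convergence, the assertion on blow-up points, and \eqref{conv}. The volume bound in \eqref{eq} follows from $V_k\ge a$. \hfill$\square$

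\paragraph{Proof of Corollary \ref{cor}.}
In i) and ii) necessity is Theorem \ref{thmC}. Sufficiency is Theorem \ref{thm1}, applied in i) to $\mu=\Lambda_1\sum_{p\in S}\delta_p$. By \eqref{conv} there is no blow-up point outside $S_1\cup S_\vp$.

In iii) the set $Z^*=\overline\Omega\cap\{\vp=0\}$ has empty interior. It thus suffices to exclude a component $G$ of $\R^d\setminus Z^*$ with $G\subset\overline\Omega$. For such a component, $\vp<0$ in $G$ and $\vp=|\nabla\vp|=0$ on $\partial G$.

Let $n=2$. Take $\zeta_\ve\in C_c^\infty(G)$ equal to $1$ at distance at least $\ve$ from $\partial G$, with $|\nabla^i\zeta_\ve|\le C\ve^{-i}$ for $i\le2$. Then $\D(\zeta_\ve\vp)$ is uniformly bounded, so
$$0=\int_G\D\vp\,\D(\zeta_\ve\vp)dx\to\int_G(\D\vp)^2dx\quad\text{as }\ve\to0.$$
Hence $\vp$ is harmonic in $G$, and it vanishes there by the maximum principle. This is a contradiction.

Now let $n\ge2$ and let $\Omega$ be a small ball centred at $x_0$. If $\vp(x_0)<0$, there are no zeros. If $\vp(x_0)=0$, the gradient inequality of \L ojasiewicz \cite{Loj} gives $|\vp|^\theta\le C|\nabla\vp|$ near $x_0$ for some $\theta\in(0,1)$. This fails at a minimum point of $\vp$ in $G$. \hfill$\square$

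\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

In both proofs we take $W=V_k/\gamma$ and choose $\beta_k$ large as in Step 4 above. The volume bound then follows from ii) and iii) of Proposition \ref{glue}, because $V_k$ is bounded from below on compact sets, uniformly in $k$. The spherical profile follows from iv) and interior elliptic estimates.

\paragraph{Proof of Theorem \ref{thm2}.}
Take $M=0$, $m_p=1$ and $\Phi_t=\Phi_*=\vp$. Assumption (H1) holds, since the zero set of $\vp$ has measure zero. We check that we are in case (F). If $\overline\Omega\ne\R^d$, the functions $\chi_\tau$ are given by Lemma \ref{runge} i).

If $\#S\le d-3$, choose a basis $e_1,\dots,e_d$ of $\R^d$ such that each function $x\mapsto e_l\cdot x$ is injective on $S$. By Lagrange interpolation there are polynomials $P_{p,l}$ in one variable, of degree at most $\#S$, with $P_{p,l}'(e_l\cdot p')=\delta_{pp'}$ for $p,p'\in S$. The function $P_{p,l}(e_l\cdot x)$ is polyharmonic and of degree at most $d-3$. Its gradient is $e_l$ at $p$ and $0$ on $S\setminus\{p\}$. Linear combinations of these functions give $\chi_\tau$.

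Proposition \ref{glue} now gives the theorem. In particular, by i), $u=c_\beta+O(1)\to+\infty$ on compact subsets of $S_\vp$. \hfill$\square$

\paragraph{Proof of Theorem \ref{thm3}.}
We have $\vp(x)=P(|x|^2)$ for a polynomial $P$ of degree at most $n-1$. Let $\rho_j$ be the radius of $\Gamma_j$ and let $\nu_j$ be the multiplicity of the root $\rho_j^2$ of $P$. By Hermite interpolation there are polynomials $P_j$, of degree less than $\sum_i\nu_i\le\deg P$, such that $P_j-\delta_{ij}$ vanishes to order at least $\nu_i$ at $\rho_i^2$ for all $i$. The functions $\psi_j(x):=P_j(|x|^2)$ are polyharmonic.

Fix $k$ and let $D_j:=\{||x|-\rho_j|\le\delta\}$, with $\delta\le1/k$ small. Then $|\psi_j-\delta_{ij}|\le C|\vp|$ on $D_i$. Outside $D$ we have $|\psi_j|\le C|\vp|$ and $\vp\le-c<0$. Set
$$\Phi_t:=\vp+\sigma\sum_{j=1}^M(2t_j-1)\psi_j,\qquad\lambda_j:=\frac{\kappa_j}\gamma+\frac1k.$$
If $\sigma\in(0,1/k]$ is small, then $\Phi_t\le\vp/2$ outside $D$, and
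$$\Phi_t\le\sigma(2t_j-1)+\frac\vp2\quad\text{on }D_j,\quad\text{with equality on }\Gamma_j.$$
Hence (H1) and (H2) hold, and Proposition \ref{glue} applies in case (R).

It remains to check the divergence on $\Gamma_j$. By i), $u\le u|_{\Gamma_j}+\beta\vp/2+C$ on $D_j$, so that
$$\lambda_j\le C\exp(d\,u|_{\Gamma_j})\int_{D_j}e^{d\beta\vp/2}dx.$$
The integral tends to $0$ as $\beta\to\infty$, and therefore $u|_{\Gamma_j}\to+\infty$. \hfill$\square$

\section{Proof of Proposition \ref{glue}}\label{proofglue}

\subsection{Linearization}

Let $X$ be the Banach space of measurable functions $q$ on $\R^d$ with
$$\|q\|:=\|\jp y^{d+1}q\|_{L^\infty}<\infty.$$
For $q\in X$ we have $U[q]\in C^2(\R^d)$, since $d>2$. Splitting the integrals into the region $|y-z|<\jp y/2$ and its complement gives
\begin{equation}\label{pot}
\Big|U[q](y)+\log\jp y\int q\Big|+\jp y|\nabla U[q](y)|+\jp y^2|\nabla^2U[q](y)|\le C\|q\|.
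\end{equation}
Define
$$Tq(y):=U[q](y)-U[q](0)-\nabla U[q](0)\cdot y,\qquad\mathcal Lq:=q-d\,g_0Tq.$$
By \eqref{pot} we have $|Tq|\le C\|q\|\jp y$, and $|Tq|\le C\|q\|\log(2+|y|)$ if $q$ is radial.

\begin{lem}\label{lin}
The operator $\mathcal L:X\to X$ is an isomorphism and commutes with rotations.
\end{lem}

\begin{proof}
The second assertion is clear. For $\|q\|\le1$ the functions $g_0Tq$ are uniformly Lipschitz and bounded by $C\jp y^{1-2d}$. Since $2d-1>d+1$, the map $q\mapsto g_0Tq$ is compact on $X$, and it suffices to prove that $\mathcal L$ is injective.

Let $q=d\,g_0\phi$ with $\phi=Tq=U[q]+c+b\cdot y$. We test against
$$Y_0:=\frac{1-|y|^2}{1+|y|^2},\qquad Y_l:=\frac{2y_l}{1+|y|^2},\quad1\le l\le d,$$
as is done with $Y_0$ in the radial analysis of \cite{HM}. The function $\lambda^dg_0(\lambda(\cdot-\xi))$ has integral $2$ and potential $2\log\lambda-\log(1+\lambda^2|y-\xi|^2)$. Differentiating at $(\lambda,\xi)=(1,0)$ we get $\int g_0Y_l=0$ for all $l$, and
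$$U[d\,g_0Y_0]=Y_0+1,\qquad U[d\,g_0Y_l]=Y_l\quad\text{for }l\ge1.$$
By Fubini's theorem
$$\int qY_l=\int qU[d\,g_0Y_l]+d\int g_0Y_l\,(b\cdot y),\qquad0\le l\le d.$$
For $l\ge1$ this gives $b=0$, and for $l=0$ it gives $\int q=0$. In particular $\phi$ is bounded, by \eqref{pot}.

We lift $\phi$ to $S^d$ by stereographic projection. The volume element is $e^{d\eta}dy$, and the points $\zeta,\zeta'$ corresponding to $y,y'$ satisfy $|\zeta-\zeta'|^2=e^{\eta(y)+\eta(y')}|y-y'|^2$. As $\int q=0$, the lift has mean zero and
$$\phi(\zeta)=\frac{d!}\gamma\int_{S^d}\log\frac1{|\zeta-\zeta'|}\,\phi(\zeta')d\zeta'+\text{const}.$$
The kernel $\gamma^{-1}\log\frac1{|\zeta-\zeta'|}$ is the Green function of the Paneitz operator of order $d$ on $S^d$. It acts on spherical harmonics of degree $l\ge1$ as multiplication by $1/(l(l+1)\cdots(l+d-1))$, see \cite{Bec}. Hence $\phi$ has degree one, that is, it is a linear combination of $Y_0,\dots,Y_d$. Since $\phi(0)=0$ and $\nabla\phi(0)=0$, we conclude that $\phi=0$ and $q=0$.
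\end{proof}

\subsection{The fixed-point problem}

Choose $L>0$ and $\theta>0$ such that
$$(1+W)e^{-dL|x|^{d-2}}\le Ce^{-2|x|^{d-2}},\qquad2\theta\le-\Phi_t(p)\le\frac1{2\theta}\quad\text{for all }t\text{ and }p\in S.$$
By (H1) and dominated convergence we can let $c_\beta\to\infty$ so slowly that
\begin{equation}\label{fbar}
e^{(d+1)c_\beta}\le\sqrt\beta,\qquad\|e^{|x|}\bar f\|_{L^3(\Omega)}\to0,\qquad\text{where }\bar f:=e^{(d+1)c_\beta+\beta\Phi_*-|x|^2}.
\end{equation}
Fix small disjoint closed balls in $\Omega\setminus D$ centred at the points of $S$. Let $\omega(r)$ be $r$ plus the largest of the moduli of continuity of $\log W$ on these balls. Then $\omega$ is continuous and increasing, $\omega(0)=0$, and $\omega(\lambda r)\le(1+\lambda)\omega(r)$ for $\lambda>0$. In cases (F) and (C) we have $\omega(r)\le Cr$.

We label the bubbles by $i=1,\dots,N:=\sum_pm_p$. The $i$-th bubble is attached to a point $p_i\in S$, each $p$ being used $m_p$ times. Given $Q,R\ge1$, to be fixed later, let $\mathcal C$ be the set of all $(t,\tau,s,w,f)$ with $t\in[0,1]^M$, $\tau\in(\R^d)^N$, $s\in\R^N$, $w\in X^N$ and $f\in L^2(\Omega)$ such that
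\begin{gather*}
|\tau_i|\le R,\qquad\theta\beta\le s_i\le\beta/\theta,\qquad\|w_i\|\le Q,\\
0\le f\le\bar f\ \text{ on }\Omega\setminus D,\qquad0\le f\le\beta^{2d}\ \text{ on }D,\qquad\int_{D_j}f\,dx\le\lambda_j.
\end{gather*}
In case (R) we also require that $\tau=0$ and that $w$ and $f$ be radial. With the weak $L^2$ topology on $w$ and $f$, the set $\mathcal C$ is convex, compact and metrizable.

We associate a function $u$ to each point of $\mathcal C$. In cases (F) and (R) the centres of the bubbles are $\xi_i:=p_i$. In case (C) let $\tau^p:=(\tau_i)_{p_i=p}$, and define the centres attached to $p$ by
$$(\xi_i-p)_{p_i=p}:=\beta^{-1/2}y^p+\beta^{-1}\big(D\mathcal F_{A_p,m_p}(y^p)\big)^{-1}\tau^p.$$
In cases (C) and (R) put $\chi_\tau:=0$. Set
\begin{gather*}
r_i:=e^{-s_i},\qquad\omega_i:=\omega(r_i),\qquad q_i:=\omega_iw_i,\qquad\alpha_i:=2+\int q_i,\\
F_i(x):=r_i^{-d}(g_0+q_i)\Big(\frac{x-\xi_i}{r_i}\Big),\qquad h:=\beta\Phi_t+c_\beta-L|x|^{d-2}+\chi_\tau,\\
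u:=h+U[f]+\sum_{i=1}^NU[F_i],\qquad H_i:=u-U[F_i].
\end{gather*}
Since $h$ is polyharmonic, $u$ is a solution as soon as
\begin{equation}\label{goal}
f+\sum_iF_i=We^{du}\quad\text{in }\Omega.
\end{equation}
For large $\beta$ we have $|\xi_i-\xi_l|\ge c\beta^{-1/2}$ when $i\ne l$, so the balls $B_i:=B_{1/\beta}(\xi_i)$ are disjoint. Let $\Omega_0:=\Omega\setminus(D\cup\bigcup_iB_i)$.

We have $U[F_i](\xi_i+r_iy)=\alpha_is_i-2\log\jp y+U[q_i](y)$. Therefore, for $|y|<1/(\beta r_i)$,
\begin{equation}\label{key}
r_i^d(We^{du})(\xi_i+r_iy)=g_0(y)\exp\Big(d\,Tq_i(y)+\mathcal E_i(y)+d\,(b_i+r_i\mathbf v_i\cdot y)\Big),
\end{equation}
where
\begin{align*}
\mathcal E_i(y)&:=\log\frac{W(\xi_i+r_iy)}{W(\xi_i)}+d\,\big(H_i(\xi_i+r_iy)-H_i(\xi_i)-r_i\nabla H_i(\xi_i)\cdot y\big),\\
b_i&:=(\alpha_i-1)s_i+H_i(\xi_i)+U[q_i](0)+\frac1d\log\frac{W(\xi_i)}{g_0(0)},\\
\mathbf v_i&:=\nabla H_i(\xi_i)+r_i^{-1}\nabla U[q_i](0).
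\end{align*}
Finally let
\begin{gather*}
\mathcal N_i:=g_0\Big(\one_{\{|y|<1/(\beta r_i)\}}e^{d\,Tq_i+\mathcal E_i}-1-d\,Tq_i\Big),\\
\tilde f:=\min\{\beta^{2d},We^{du}\},\qquad I_j:=\int_{D_j}\tilde f\,dx,
\end{gather*}
and let $\Pi$ be the nearest-point projection of $\R$ onto $[0,1]$. We consider the map $(t,\tau,s,w,f)\mapsto(\hat t,\hat\tau,\hat s,\hat w,\hat f)$ given by
\begin{gather*}
\hat t_j:=\Pi(t_j+\lambda_j-I_j),\qquad\hat\tau_i:=\tau_i-\mathbf v_i,\qquad\hat s_i:=s_i-\frac{b_i}{\alpha_i-1},\qquad\hat w_i:=\frac{\mathcal L^{-1}\mathcal N_i}{\omega_i},\\
\hat f:=We^{du}\ \text{ on }\Omega_0,\qquad\hat f:=0\ \text{ on }\bigcup_iB_i,\qquad\hat f:=\frac{\lambda_j\tilde f}{\max\{\lambda_j,I_j\}}\ \text{ on }D_j.
\end{gather*}

\begin{lem}\label{fixed}
One can fix $Q$ and $R$ so that this map has a fixed point in $\mathcal C$ for every large $\beta$.
\end{lem}

\begin{proof}
All the estimates below are uniform on $\mathcal C$ and hold for $\beta\ge\beta_0(Q,R)$. The constants $C$, and those in $O(\cdot)$, do not depend on $\beta$, $Q$ or $R$. Since $r_i\le e^{-\theta\beta}$, we may assume that $Q^2\omega_i\le1$ and $\beta^2r_i\le1$. Also $\alpha_i=2+o(1)$.

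\medskip
\noindent\textbf{Step 1} We estimate the potentials. By \eqref{pot} and scaling, for $x\notin B_i$
\begin{equation}\label{UF}
\begin{gathered}
U[F_i](x)=\alpha_i\log\frac1{|x-\xi_i|}+O(1),\qquad|\nabla^2U[F_i](x)|\le\frac C{|x-\xi_i|^2},\\
\nabla U[F_i](x)=-\frac{2(x-\xi_i)}{r_i^2+|x-\xi_i|^2}+O\Big(\frac{Q\omega_i}{|x-\xi_i|}\Big).
\end{gathered}
\end{equation}
Let $f_0:=f\one_{\Omega\setminus D}$. As $|x|^{-2}\in L^{3/2}_{\loc}(\R^d)$, H\"older's inequality and \eqref{fbar} give
\begin{equation}\label{Uf}
\frac{|U[f_0]|}{\log(2+|x|)}+|\nabla U[f_0]|+|\nabla^2U[f_0]|=o(1)\quad\text{uniformly in }\R^d.
\end{equation}
The function $U[f\one_D]$ is bounded in $C^2_{\loc}(\R^d\setminus D)$. It is bounded from below on bounded sets, and from above outside any neighbourhood of $D$. Splitting the integral at $|x-y|=\beta^{-2}$ shows that it is at most $C\log\beta$ everywhere. Consequently
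\begin{equation}\label{uD}
u=\beta\Phi_t+O(\log\beta)\quad\text{on }D.
\end{equation}
In case (R), $U[f\one_D]$ is locally uniformly bounded in all of $\R^d$, because so are the averages of $\log|x-\cdot|$ over the centred spheres contained in $D$.

\medskip
\noindent\textbf{Step 2} We claim that
\begin{equation}\label{H}
H_i(\xi_i)=\beta\Phi_t(p_i)+o(\beta),\qquad\nabla H_i(\xi_i)=\tau_i+O(1),\qquad\sup_{B_i}|\nabla^2H_i|\le C\beta.
\end{equation}
The first and the third estimate follow from Step 1 and $|\xi_i-\xi_l|\ge c\beta^{-1/2}$. So does the second one in cases (F) and (R), since $\nabla\Phi_t(p_i)=0$ and $\nabla\chi_\tau(p_i)=\tau_i$.

In case (C) write the centres attached to $p=p_i$ as $\xi_l=p+\beta^{-1/2}z_l$. Then $|z|\le|y^p|+1$, and Taylor's formula gives $\beta\nabla\Phi_t(\xi_i)=\beta^{1/2}A_pz_i+O(1)$. As $r_l$ and $\omega_l$ are exponentially small, \eqref{UF} yields
$$\nabla H_i(\xi_i)=\beta^{1/2}\mathcal F_{A_p,m_p}(z)_i+O(1)=\tau_i+O(R^2\beta^{-1/2})+O(1).$$
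This proves \eqref{H}.

\medskip
\noindent\textbf{Step 3} We bound $\hat w$, $\hat\tau$ and $\hat s$. Let $|y|<1/(\beta r_i)$. By \eqref{H},
$$|\mathcal E_i(y)|\le\omega(r_i|y|)+C\beta r_i^2|y|^2\le C\omega(r_i|y|),$$
hence
\begin{equation}\label{E}
|\mathcal E_i(y)|\le\min\{1,C\omega_i\jp y\}.
\end{equation}
Moreover $|Tq_i(y)|\le CQ\omega_i\jp y$. In cases (F) and (C) this is at most $CQ/\beta\le1$. In case (R) we have instead $d\,|Tq_i(y)|\le CQ\omega_i\log(2+|y|)\le\log(2+|y|)$. In all cases $\exp|d\,Tq_i+\mathcal E_i|\le C\jp y$. From $|e^z-1-z|\le z^2e^{|z|}$ we get
$$|\mathcal N_i|\le Cg_0\big(\omega_i\jp y+Q^2\omega_i^2\jp y^3\big)\le C\omega_ig_0\jp y^3.$$
For $|y|\ge1/(\beta r_i)$ we have
$$|\mathcal N_i|\le Cg_0\jp y\le C\beta^2r_i^2g_0\jp y^3\le C\omega_ig_0\jp y^3.$$
Since $d\ge4$, $g_0\jp y^3\in X$. By Lemma \ref{lin}, $\|\hat w_i\|\le C_1$ with $C_1\ge1$ independent of $Q$ and $R$. We fix $Q:=C_1$.

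In cases (F) and (C), \eqref{pot} and \eqref{H} give $|\hat\tau_i|\le C+CQ\omega_i/r_i\le C_2Q$, with $C_2\ge1$ independent of $R$. We fix $R:=C_2Q$. In case (R), by symmetry, $\hat\tau=0$ and $\hat w$, $\hat f$ are radial; there we take $R:=1$. Finally \eqref{H} gives $\hat s_i=-\beta\Phi_t(p_i)+o(\beta)\in[\theta\beta,\beta/\theta]$.

\medskip
\noindent\textbf{Step 4} We bound $\hat f$. The conditions on $D$ hold by definition. Let $G\Subset\Omega$ be a neighbourhood of $S\cup D$ with $\sup_G\Phi_*<0$. By (H1) and Step 1, on $\Omega_0$ we have
$$u\le\beta\Phi_*+c_\beta-L|x|^{d-2}+CR\jp x^{d-3}+C\one_G\log\beta.$$
For large $\beta$ we have $(d-1)\beta\Phi_*+dC\one_G\log\beta\le0$. Hence, by the choice of $L$,
\begin{equation}\label{out}
(1+W)e^{du}\le C(R)e^{dc_\beta+\beta\Phi_*-|x|^2}=C(R)e^{-c_\beta}\bar f\le\bar f\quad\text{on }\Omega_0.
\end{equation}
Thus $\mathcal C$ is mapped into itself.

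\medskip
\noindent\textbf{Step 5} The map is continuous for fixed $\beta$. Consider a convergent sequence in $\mathcal C$. Thanks to the pointwise bounds on $w_i$ and $f$, the numbers $\alpha_i$ converge, and $U[q_i]$ and $U[f]$ converge pointwise. These potentials are bounded in $C^2_{\loc}$, so they converge in $C^1_{\loc}$, and so do $u$ and $H_i$. Therefore $\hat t$, $\hat\tau$ and $\hat s$ converge to the values at the limit point. The same holds for $\hat f$ and $\mathcal N_i$, almost everywhere and, by dominated convergence, in $L^2$. Every weak limit point $w^*$ of $\hat w_i$ then satisfies the limiting equation $\omega_i\mathcal Lw^*=\mathcal N_i$, which has only one solution in $X$. Hence $\hat w_i$ converges weakly to that solution.

The lemma follows from the Schauder-Tychonoff theorem.
\end{proof}

\subsection{Removing the truncation}

From now on we work at the fixed point, and constants may depend on $Q$ and $R$. We have $b_i=0$, $\mathbf v_i=0$ and $\mathcal Lq_i=\mathcal N_i$. The last equation reads
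$$g_0+q_i=\one_{\{|y|<1/(\beta r_i)\}}\,g_0e^{d\,Tq_i+\mathcal E_i}.$$
By \eqref{key} this means $F_i=We^{du}\one_{B_i}$. Since $f=\hat f$, \eqref{goal} holds outside $D$.

By (H2), compactness and \eqref{uD}, as $\beta\to\infty$ we have $I_j\to0$ uniformly when $t_j=0$, and $I_j\to\infty$ uniformly when $t_j=1$. Both are incompatible with $\hat t_j=t_j$. Therefore $0<t_j<1$, and then $\hat t_j=t_j$ gives
\begin{equation}\label{cell}
I_j=\lambda_j,\qquad f=\min\{\beta^{2d},We^{du}\}\quad\text{on }D_j.
\end{equation}

\begin{lem}\label{trunc}
For large $\beta$ we have $We^{du}<\beta^{2d}$ on $D$.
\end{lem}

\begin{proof}
Assume that this fails on $D_j$ along a sequence $\beta\to\infty$. By \eqref{cell} and the connectedness of $D_j$, there are $x_\beta\in D_j$ with $(We^{du})(x_\beta)=\beta^{2d}$. By \eqref{uD}, $\Phi_t(x_\beta)\to0$. Since $\Phi_t\le\Phi_*<0$ on $\partial D_j$, the points $x_\beta$ stay away from $\partial D_j$.

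In case (R) the function $u-\beta\Phi_t-c_\beta$ is uniformly bounded on $D_j$, by Step 1 above. Then $f\ge c\beta^{2d}$ on $B_{1/\beta}(x_\beta)$, so $\lambda_j\ge c\beta^d$, which is absurd.

In the other two cases $\lambda_j<2$. Set
$$g_\beta(y):=\beta^{-2d}(f\one_{D_j})(x_\beta+\beta^{-2}y),\qquad v_\beta:=d\,\big(U[g_\beta]-U[g_\beta](0)\big).$$
Then $0\le g_\beta\le1$ and $\int g_\beta=\lambda_j$, so $|\nabla v_\beta|+|\nabla^2v_\beta|\le C$ on $\R^d$. On $D_j$, the gradient of $u-U[f\one_{D_j}]$ is $O(\beta)$ and $\log W$ is uniformly continuous. Hence $g_\beta=\min\{1,e^{v_\beta+o(1)}\}$ locally uniformly. Along a subsequence $v_\beta\to v$ in $C^1_{\loc}(\R^d)$ and $g_\beta\to g:=\min\{1,e^v\}$ locally uniformly. We have $g(0)=1$, so $\lambda:=\int g\in(0,\lambda_j]$. Moreover
$$\nabla v(y)=-d\int_{\R^d}\frac{y-z}{|y-z|^2}g(z)dz,$$
because the kernel tends to $0$ at infinity and the masses of $g_\beta$ are bounded.

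The function $g$ is Lipschitz and integrable, so $v\to-\infty$ at infinity. Let $G:=e^v$ where $v\le0$, and $G:=1+v$ where $v>0$. Then $G\in L^1(\R^d)$, $G\ge g$ and $\nabla G=g\nabla v$. For a smooth compactly supported vector field $\Xi$, integration by parts and symmetrization give
$$\int G\operatorname{div}\Xi\,dy=\frac d2\iint\frac{(\Xi(y)-\Xi(z))\cdot(y-z)}{|y-z|^2}g(y)g(z)\,dy\,dz.$$
Take $\Xi(y)=\zeta(y/\rho)y$, with $\zeta\in C^\infty_c(\R^d)$ equal to $1$ near $0$, and let $\rho\to\infty$. These fields are uniformly Lipschitz, so dominated convergence yields
$$\frac{\lambda^2}2=\int G\,dy\ge\lambda.$$
Thus $\lambda\ge2$, contradicting $\lambda\le\lambda_j<2$.
\end{proof}

\paragraph{Proof of Proposition \ref{glue} (completed).}
By \eqref{cell} and Lemma \ref{trunc}, \eqref{goal} also holds on $D$. So $u$ is a solution, and $\int_{D_j}We^{du}dx=\lambda_j$.

The local bounds on $u-\beta\Phi_t-c_\beta$ follow from Step 1 of Lemma \ref{fixed}. On $\Omega_0$ we have $|\D^nu|\le\gamma\sqrt\beta$, by \eqref{fbar} and \eqref{out}. Interior elliptic estimates then give the rest of i).

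Assertion iii) follows from $\int_{B_i}We^{du}dx=\alpha_i\to2$, \eqref{out} and $\|\bar f\|_{L^1}\to0$. Assertion iv) follows from \eqref{key}, \eqref{E} and $\|q_i\|\to0$.

Finally, suppose that $\max_{D_j}u\le C$ along a sequence $\beta\to\infty$. We may assume that $t\to t_*$. By \eqref{uD}, $\Phi_{t_*}\le0$ on $D_j$. This function is analytic and negative on $\partial D_j$, so it is negative almost everywhere in $D_j$. Then \eqref{uD} and dominated convergence give $\int_{D_j}We^{du}dx\to0$, contradicting $\lambda_j>0$. This proves ii). \hfill$\square$

\section{Some examples}\label{examples}

In this section $V_k\equiv(2n-1)!$.

\medskip
\noindent\textbf{Example 1} Let $n\ge3$, $\Omega=B_R$ with $1<R<\infty$, and $\vp=-(1-|x|^2)^2$. All the zeros are exposed. The only other critical point is the origin, and the Hessian is not negative definite at any critical point. By Corollary \ref{cor}, the limit measures are exactly
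$$m\Lambda_1\delta_0+\nu,\qquad m=0,1,2,\dots,\quad\nu\ge0\text{ any finite measure on }\{|x|=1\}.$$
Theorem \ref{thmB} gives those with $m=1$ and $\nu$ uniform.

\medskip
\noindent\textbf{Example 2} Open question 3 of \cite{HM} concerns $\Omega=(-2,2)\times\R^3\subset\R^4$ and
$$\vp(x)=x_1-\frac{x_1^3}3-\frac23=-\frac13(x_1-1)^2(x_1+2).$$
For every finite set $A\subset\R^3$, Theorem \ref{thm2} gives solutions with $S_1=\{-1\}\times A$ and $u_k\to+\infty$ locally uniformly on $\{x_1=1\}$. This is the configuration asked for there.

The half-space $\{x_1>1\}$ lies in $O$, so all the zeros are exposed. By Theorem \ref{thm1} we can therefore also prescribe arbitrary multiplicities on $\{-1\}\times A$, together with an arbitrary finite measure on $\{x_1=1\}$. For instance, take $\mu=\frac34\Lambda_1\delta_z$ with $z_1=1$. Then $z\in S_1$ and $S_\vp\ne\emptyset$, but there is too little curvature at $z$ for a spherical bubble. Hence $S_\vp\ne\emptyset$ does not force the blow-up on $S_1$ to be spherical (Open question 2 of \cite{HM}). At the points where $\vp<0$ it is spherical, by \cite{H}.

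\medskip
\noindent\textbf{Example 3} Let $\Omega=\R^4$ and $\vp\equiv-1$. Every finite sum $\Lambda_1\sum_p\delta_p$ is admissible, but by Lin \cite{Lin} all solutions to \eqref{eq} have total curvature at most $\Lambda_1$. So Theorem \ref{thm1} does not extend to $\Omega=\R^4$, and the bound $\#S\le2n-3$ in Theorem \ref{thm2} is optimal for $n=2$.

\section{Open questions}

The following cases are not covered by our results.

\medskip
\noindent\textbf{Open question 1} Can the assumption on the non-exposed zeros be removed from Theorem \ref{thm1}? For radial data, Theorem \ref{thm3} shows that inner spheres can carry any amount of curvature.

\medskip
\noindent\textbf{Open question 2} Can an arbitrary admissible limit measure be combined with locally uniform divergence on $S_\vp$, as in Theorems \ref{thm2} and \ref{thm3}?

\medskip
\noindent\textbf{Open question 3} Which admissible measures occur when $\Omega=\R^{2n}$ and $n\ge3$?

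\end{document}
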